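\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,booktabs}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KL}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{The Bit Rate of LQG Control Near the Stabilization Limit:\\ A Square-Root Law and Its Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the least rate at which an unstable linear quadratic Gaussian (LQG) plant can be held to cost $d$ over a lossless, zero-delay link with prefix codes. As $d$ grows, this rate decreases to the limit $r_\infty$ of the data-rate theorem. The directed information lower bound approaches $r_\infty$ like $1/d$. We prove that no code does so: if the plant has no eigenvalue on the unit circle, the optimal rate exceeds $r_\infty$ by exactly the order $d^{-1/2}$. The optimal cost therefore diverges like $(r-r_\infty)^{-2}$, and the directed information bound underestimates it by an unbounded factor. For a scalar plant with pole $a$, we determine the leading constant whenever $\log_2|a|$ is irrational, and show that a policy of repeated posterior-median queries attains it. For the remaining countable set of poles, we determine the constant within a factor of two.
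\end{abstract}

\section{Introduction}

This paper considers an unstable linear plant with Gaussian noise that is controlled through a noiseless digital link. At each step an encoder observes the state and sends a binary word, and a controller acts on the words received so far. The object of interest is $r(d)$, the least expected word length that is compatible with an average quadratic cost $d$. Section~\ref{sec:formulation} gives the definitions.

The limit of $r(d)$ for large $d$ is the subject of the data-rate theorem. Wong and Brockett \cite{WB} and Tatikonda and Mitter \cite{TM} identified the threshold $r_\infty$, the sum of the logarithms of the moduli of the unstable eigenvalues, for deterministic plants. Nair and Evans \cite{NE} obtained the same threshold for mean-square stability under unbounded noise. The entropy-power argument of \cite{NE,NFZE} also shows that the cost diverges at least like $(r-r_\infty)^{-1}$. For bounded noise and a worst-case criterion, volume arguments show that the amplitude of the state diverges at this speed \cite{TM,NFZE}. Those arguments do not apply to an expected cost and variable-length codes.

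At finite cost, the standard lower bound on $r(d)$ is the minimum directed information. Gorbunov and Pinsker \cite{GP} computed it for Gauss--Markov sources, and Tatikonda et al.\ \cite{TSM} brought it to LQG control. Tanaka et al.\ \cite{TEM} proved that Gaussian policies attain the minimum and expressed it as a semidefinite program. Li et al.\ \cite{LTK} extended the argument to several sensors and to singular noise, and Li and Kim \cite{LK} treated partially observed plants with side information. On the coding side, Silva et al.\ \cite{SDO} came within $1.254$ bits of the bound, and Tanaka et al.\ \cite{TJOSS} gave a vector version. Kostina and Hassibi \cite{KH} approached it at high rate with lattice quantizers, up to a loss of the kind studied by Linder and Zamir \cite{LZ}. Atay et al.\ \cite{ACK} obtained a logarithmic gap for nonlinear plants, and they note that the bound is not known to be achievable exactly.

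These guarantees leave an additive gap in rate that does not vanish as $d\to\infty$. They therefore say nothing about the regime in which the link is barely fast enough to stabilize the plant. To our knowledge, even the order of $r(d)-r_\infty$ has been unknown there. We determine it, and for scalar plants we also determine the constant.

Lemma~\ref{lem:tele}, an entropy chain rule, is written in a form that resembles the Gaussian comparison of Li et al.\ \cite{LTK}, which builds on \cite{TEM}. That comparison follows the divergence between the controller's posterior and a Gaussian law with the same second moments. The information in a message equals its Gaussian value plus the increase of this divergence. The plant can only decrease the divergence, so the sum over time telescopes. The lower bound in \cite{LTK} results from dropping the decreases. For a digital link we evaluate what is dropped. A digital message cuts the posterior along a sharp edge, and the noise then blurs the edge. For a posterior of width $\sqrt d$, this wastes information of order $d^{-1/2}$, which dominates the Gaussian term of order $d^{-1}$. The main contributions are the following.
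\begin{itemize}
\item We prove $r(d)\ge r_\infty+c_1d^{-1/2}$ for every plant with an eigenvalue outside the unit circle in Theorem~\ref{thm:lower}. The bound covers encoders with memory and with private or shared randomness.
\item We show that a posterior-median policy gives $r(d)\le r_\infty+c_2d^{-1/2}$ when no eigenvalue lies on the unit circle in Theorem~\ref{thm:upper}.
\item We find the limit of $\sqrt d\,(r(d)-r_\infty)$ for scalar plants with $\log_2|a|$ irrational in Theorem~\ref{thm:exact}.
\end{itemize}

Several tools are borrowed. Viewing an unstable state as a growing magnification of one random point is standard; see Sahai and Mitter \cite{SM}. Median queries go back to Horstein \cite{Hor}. Khina et al.\ \cite{KNSH} used the log-concavity of quantized posteriors in LQG control. That Gaussian smoothing measures perimeter is classical \cite{Led}, as is the slope bound in Lemma~\ref{lem:slope} \cite{BL}.

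\textbf{Notations.} Logarithms are natural unless a base is shown, and rates are in nats. We write $x_{[i,j]}=(x_i,\dots,x_j)$. The symbol $|\cdot|$ denotes absolute value, Euclidean norm, determinant or Lebesgue measure, according to its argument. The binary entropy is $h_b$, the standard normal distribution function is $\Phi$, and
\begin{equation}\label{eq:c}
c_\Phi=\int_{-\infty}^{\infty}h_b(\Phi(z))\,dz\approx1.806 .
\end{equation}
The letter $C$ denotes finite constants that depend only on the plant and the cost weights. We often use the fact that a density on $\mathbb R$ bounded by $\rho$ has variance at least $1/(12\rho^2)$.

\textbf{Organization.} Section~\ref{sec:formulation} states the problem. Section~\ref{sec:order} proves the lower bound and the matching order for the median policy. Section~\ref{sec:scalar} states the scalar result, and Section~\ref{sec:numerical} evaluates it on an example. Section~\ref{sec:proofs} proves the scalar result. Four elementary lemmas are in the Appendix.

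\section{Problem Formulation}\label{sec:formulation}

The plant is
\begin{equation}
x_{t+1}=Ax_t+Bu_t+w_t,\qquad t\ge1 .
\end{equation}
The $w_t$ are i.i.d.\ $\N(0,W)$ with $W\succ0$, and $x_1$ is an independent nondegenerate Gaussian vector. The pair $(A,B)$ is stabilizable, and $A$ has at least one eigenvalue of modulus greater than one. We set
\[
r_\infty=\sum_{|\lambda_i(A)|>1}\log|\lambda_i(A)| .
\]
The two ends of the link may share a random variable $U$ that is independent of the initial state and the noise. Let $\F_t$ be generated by $U$ and the messages $m_1,\dots,m_t$. A policy consists of two parts.
\begin{itemize}
\item \textbf{Encoder:} it draws a binary word $m_t$, of length $l(m_t)$, from a kernel that depends on $x_{[1,t]}$ and $\F_{t-1}$. Given $\F_{t-1}$, the possible words form a prefix-free set. This set may consist of the empty word alone.
\item \textbf{Controller:} it applies an $\F_t$-measurable input $u_t$.
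\end{itemize}

\begin{defn}[Rate and Cost]
Let $L_T=\log2\cdot\sum_{t=1}^T\E\,l(m_t)$. For given $Q\succ0$ and $R\succ0$, the rate and the cost of a policy are
\[
\limsup_{T\to\infty}\frac{L_T}{T}\qquad\text{and}\qquad
J=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\E\big[x_{t+1}^\top Qx_{t+1}+u_t^\top Ru_t\big].
\]
\end{defn}

\begin{defn}[Rate-Cost Function]
$r(d)$ is the infimum of the rate over all policies with $J\le d$.
\end{defn}

Choose coordinates in which $A$ is block diagonal, with a first block $A_u$ that contains exactly the eigenvalues of modulus greater than one. Let $\xi_t$ be the corresponding block of the uncontrolled state:
\[
\xi_{t+1}=A_u\xi_t+v_t,\qquad v_t\sim\N(0,V),\quad V\succ0 .
\]
It differs from the same block of $x_t$ by an $\F_{t-1}$-measurable vector, so the two have the same posteriors up to translation. Define
\begin{equation}
n_t=\sum_{j\ge0}A_u^{-j-1}v_{t+j}\sim\N(0,\Sigma),\qquad \theta_t=\xi_t+n_t .
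\end{equation}
Then $n_t$ is independent of $(\xi_{[1,t]},\F_t)$, and $\theta_{t+1}=A_u\theta_t$. All the $\theta_t$ thus carry the same information, and we write $\theta$ when conditioning on any of them.

\section{Lower Bound and the Sufficient Median Policy}\label{sec:order}

\subsection{Telescoping Identity}

For a policy with finite expected lengths, define the \emph{equivocation} and the \emph{redundancy}
\[
\omega_t=H(m_t\mid\F_{t-1},\theta),\qquad
\nu_t=\log2\cdot\E\,l(m_t)-H(m_t\mid\F_{t-1}).
\]
Kraft's inequality gives $\nu_t\ge0$. Let $\Gamma_t^-=\E\Cov(\theta_t|\F_{t-1})$ and $\Gamma_t^+=\E\Cov(\theta_t|\F_t)$. Let
\[
\KL_t^-=\tfrac12\log|2\pi e\Gamma_t^-|-h(\theta_t|\F_{t-1}),\qquad
\KL_t^+=\tfrac12\log|2\pi e\Gamma_t^+|-h(\theta_t|\F_t).
\]
These are the expected divergences of the two posteriors from Gaussian laws with the same conditional means and with covariances $\Gamma_t^\mp$.

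\begin{lemma}[Telescoping Identity]\label{lem:tele}
For every $T$,
\begin{equation}\label{eq:tele}
L_T=(T-1)r_\infty+\sum_{t=1}^T(\omega_t+\nu_t)+\frac12\log\frac{|\Gamma_1^-|}{|\Gamma_T^+|}+\KL_T^+ ,
\end{equation}
and $0\le\KL_T^+\le\frac12\log(|\Gamma_T^+|/|\Sigma|)$.
\end{lemma}

\begin{proof}
By the definitions,
\[
H(m_t|\F_{t-1})-\omega_t=I(\theta_t;m_t|\F_{t-1})
=\frac12\log\frac{|\Gamma_t^-|}{|\Gamma_t^+|}+\KL_t^+-\KL_t^- .
\]
Since $\theta_{t+1}=A_u\theta_t$, we have $\KL_{t+1}^-=\KL_t^+$ and $|\Gamma_{t+1}^-|=e^{2r_\infty}|\Gamma_t^+|$. Since $\theta_1$ is Gaussian, $\KL_1^-=0$. Summing over $t$ gives \eqref{eq:tele}. The upper bound on $\KL_T^+$ follows from $h(\theta_T|\F_T)\ge h(n_T)$.
\end{proof}

\begin{remark}
The same computation for $\xi_t$ gives only $\KL_{t+1}^-\le\KL_t^+$. This is the inequality used in \cite{TEM,LTK}, and it leads to the directed information bound. Passing to $\theta_t$ makes it an equality, and moves the whole loss into the terms $\omega_t$ and $\nu_t$.
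\end{remark}

We use two consequences. First, every policy satisfies
\begin{equation}\label{eq:up}
L_T\le Tr_\infty+\sum_{t=1}^T(\omega_t+\nu_t)+C .
\end{equation}
Second, consider a policy with finite cost and rate $r_\infty+\eps$. Since $Q\succ0$, there is an infinite sequence of horizons $T$ along which $\E|x_{T+1}|^2$ is bounded. We call these horizons \emph{good}. Along them $\Gamma_T^+=\Sigma+\E\Cov(\xi_T|\F_T)$ is bounded, so
\begin{equation}\label{eq:down}
\frac1T\sum_{t=1}^T(\omega_t+\nu_t)\le\eps+o(1).
\end{equation}

\subsection{Lower Bound}

\begin{thm}[Lower Bound]\label{thm:lower}
There is a constant $c_1>0$ such that $r(d)\ge r_\infty+c_1d^{-1/2}$ for all $d>0$.
\end{thm}

The proof uses a second telescoping quantity, the total variation of the posterior density. Let $f_t$ be the density of $\xi_t$ given $\F_{t-1}$. It is a Gaussian convolution, hence smooth. Fix a norm with $\|A_u^{-1}e\|\le\beta\|e\|$ for some $\beta<1$, and put
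\[
\V_e(f)=\int|\langle e,\nabla f\rangle|,\qquad \Pi_t=\sup_{\|e\|\le1}\E\,\V_e(f_t).
\]
For a scalar plant we take the absolute value as the norm.

\begin{lemma}[Variation Bound]\label{lem:var}
Every policy satisfies $\Pi_{t+1}\le\frac{1+\beta}{2}\Pi_t+C\omega_t$.
\end{lemma}

\begin{proof}
Condition on $\F_{t-1}$. Put $g=A_u^{-1}v_t\sim\N(0,G)$ and $y=\xi_t+g$, so that $\xi_{t+1}=A_uy$. Let $F_m$ be the density of $y$ on the event $m_t=m$, and let $F=\sum_mF_m$. Fix $\|e\|\le1$ and put $e'=A_u^{-1}e$. A change of variables gives
\[
\E[\V_e(f_{t+1})\mid\F_{t-1}]=\sum_m\V_{e'}(F_m).
\]
Let $\zeta=\langle e',G^{-1}g\rangle$ and $\tau^2=\langle e',G^{-1}e'\rangle\le C$. Differentiating the Gaussian kernel gives
\[
\langle e',\nabla F_m(y)\rangle=-F(y)\,\E[\zeta\ind\{m_t=m\}\mid y].
\]
Let $\mathcal E$ be the event that $m_t$ is not the most likely message given $y$. The derivative of the most likely $F_m$ is the derivative of $F$ minus the sum of the other derivatives. Hence
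\begin{equation}\label{eq:split}
\sum_m\V_{e'}(F_m)\le\V_{e'}(F)+2\,\E[|\zeta|\ind_{\mathcal E}].
\end{equation}

Put $q=\PP(\mathcal E|y)$. By Jensen's inequality,
\[
\E[|\zeta|\ind_{\mathcal E}\mid y]\le q\log\frac{\E[e^{|\zeta|}\mid y]}{q}.
\]
Completing the square gives $\E[e^{\pm\zeta}|y]=e^{\tau^2/2}F(y\mp e')/F(y)$. Therefore $\E[e^{|\zeta|}|y]\le e^{\tau^2/2}(2+\Delta)$, where
\[
\Delta=\frac{|F(y+e')-F(y)|+|F(y-e')-F(y)|}{F(y)},\qquad \E\Delta\le2\V_{e'}(F).
\]
For $M\ge2$ we have $\log(2+\Delta)\le\log M+\Delta/M$. By Lemma~\ref{lem:slope}(b), both $q$ and $q\log(1/q)$ are at most the entropy of $m_t$ given the value of $y$. So \eqref{eq:split} becomes
\[
\sum_m\V_{e'}(F_m)\le\Big(1+\frac4M\Big)\V_{e'}(F)+(2+\tau^2+2\log M)\,H(m_t|y).
\]
Convolution does not increase variation, so $\V_{e'}(F)\le\V_{e'}(f_t)$. Also $\theta_{t+1}=A_uy+n_{t+1}$, with $n_{t+1}$ independent of $(y,\F_t)$, so $H(m_t|\F_{t-1},y)\le\omega_t$. Take expectations, use $\|e'\|\le\beta$, and choose $M$ so that $(1+4/M)\beta\le(1+\beta)/2$.
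\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a policy with cost at most $d$ and rate $r_\infty+\eps$. Lemma~\ref{lem:var} and \eqref{eq:down} give, along good horizons,
\begin{equation}\label{eq:Pi}
\frac1T\sum_{t=1}^T\Pi_t\le C\eps+o(1).
\end{equation}
Let $e_1$ be the first coordinate vector. The first marginal of $f_t$ is bounded by $\V_{e_1}(f_t)/2$, so its variance is at least $1/(3\V_{e_1}(f_t)^2)$. By Jensen's inequality, $\E|x_t|^2\ge1/(C\Pi_t^2)$. Averaging over $t$ and applying Jensen's inequality again gives $d\ge1/(C\eps^2)$, with $\eps>0$.
\end{proof}

\subsection{The Median Policy Attains the Order}\label{sec:median}

Fix $\Lambda>0$. At time $t$, both ends compute the density of $\xi_t$ given all bits sent so far. They repeat the following step until it no longer applies.
\begin{itemize}
\item If the marginal density of some coordinate has supremum below $1/\Lambda$, take the first such coordinate. The encoder sends one bit, telling whether this coordinate exceeds its current median. We call this a \emph{cut}.
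\end{itemize}
The word $m_t$ consists of these bits. The controller applies $u_t=K\E[x_t|\F_t]$, where $K$ is the optimal LQR gain. No shared randomness is used.

The procedure stops. Indeed, the cuts made at time $t$ confine each coordinate to an interval. When a coordinate is cut, its median is at distance at least $\Lambda/2$ from each endpoint. So each cut either makes an infinite endpoint finite, or moves a finite endpoint toward the true value by at least $\Lambda/2$.

Both ends know when the procedure stops, so the words are prefix-free. Each bit is fair given the earlier ones, so $\nu_t=0$. Finally, all posteriors and their marginals are log-concave. This is because log-concavity is preserved by restriction to half-spaces, linear maps, convolution and marginalization \cite{Pre}.

\begin{thm}[Sufficient Median Policy]\label{thm:upper}
If $A$ has no eigenvalue on the unit circle, there is a constant $c_2$ such that $r(d)\le r_\infty+c_2d^{-1/2}$ for all large $d$.
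\end{thm}

\begin{proof}
Consider a cut of coordinate $i$ whose marginal has supremum $\rho<1/\Lambda$. By Lemma~\ref{lem:cut}, the entropy of this bit given $\theta$ and the earlier bits is at most $c_\Phi\Sigma_{ii}^{1/2}\rho\le C/\Lambda$.

Apply the chain rule to the first $N$ bits of $m_t$. It gives $(\log2-C/\Lambda)\,\E\min\{l(m_t),N\}\le I(\theta_t;\xi_t)<\infty$. So the expected lengths are finite for large $\Lambda$. The chain rule also gives $\omega_t\le(C/\Lambda)\E\,l(m_t)$. Substituting into \eqref{eq:up},
\begin{equation}\label{eq:crude}
\limsup_{T\to\infty}\frac{L_T}T\le r_\infty+\frac C\Lambda,\qquad
\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\omega_t\le\frac C\Lambda .
\end{equation}

When the procedure stops, each coordinate of $\xi_t$ has conditional variance at most $C\Lambda^2$, by Lemma~\ref{lem:lc}. The remaining block of the uncontrolled state is stable and has bounded variance. Hence the estimation error has second moment at most $C(1+\Lambda^2)$ at all times. Since $A+BK$ is Schur stable, the same bound holds for $x_t$ and $u_t$, with a larger $C$. Taking $\Lambda$ to be a small multiple of $\sqrt d$ completes the proof.
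\end{proof}

\begin{remark}\label{rem:DI}
Under the hypothesis of Theorem~\ref{thm:upper}, the directed information bound is $r_\infty+O(1/d)$. To see this, choose $P\succ0$ with $P\preceq A_uPA_u^\top$. A Gaussian test channel for $\xi_t$ with stationary error covariance $\mu P$ has cost $O(\mu)$. Its information rate is $\frac12\log(|\mu A_uPA_u^\top+V|/|\mu P|)=r_\infty+O(1/\mu)$.
\end{remark}

\section{The Exact Constant for Scalar Plants}\label{sec:scalar}

Let $A=a$ with $|a|>1$, $B=b\ne0$ and $W=\sigma^2$. Let $S$ be the positive solution of $S=Q+a^2S-a^2b^2S^2/(b^2S+R)$. Put
\[
K=-\frac{abS}{b^2S+R},\qquad \Theta=K^2(b^2S+R),\qquad D=\frac{d-S\sigma^2}{\Theta}.
\]
In this notation the directed information bound \cite{TSM,TEM} is
\begin{equation}\label{eq:DI}
\frac12\log\Big(a^2+\frac{\sigma^2}{D}\Big)=\log|a|+\frac{\sigma^2}{2a^2D}+O(D^{-2}).
\end{equation}
Define
\begin{equation}
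\gamma=\frac{c_\Phi}{\sqrt{12}}\,\frac{\sigma}{|a|}\sqrt{\frac{|a|-1}{|a|+1}},\qquad
\kappa=\sqrt{\frac{3}{8(\log2)^3}}\approx1.061 .
\end{equation}

\begin{thm}[Exact Asymptotics]\label{thm:exact}
If $\log_2|a|$ is irrational, then as $d\to\infty$,
\begin{equation}\label{eq:main}
r(d)=\log|a|+\frac{\kappa\gamma+o(1)}{\sqrt D},
\end{equation}
and the median policy attains this rate. For every $|a|>1$,
\begin{equation}\label{eq:general}
\gamma\le\liminf_{d\to\infty}\sqrt D\,\big(r(d)-\log|a|\big)\le\limsup_{d\to\infty}\sqrt D\,\big(r(d)-\log|a|\big)\le2\gamma .
\end{equation}
\end{thm}

\begin{proof}
See Section~\ref{sec:proofs}.
\end{proof}

Inverting \eqref{eq:main} and \eqref{eq:DI} gives the cost as a function of the rate.

\begin{corollary}
Let $\log_2|a|$ be irrational and let $\eps\to0^+$. The optimal cost at rate $\log|a|+\eps$ is asymptotic to $\Theta\kappa^2\gamma^2/\eps^2$. The directed information bound on this cost is asymptotic to $\Theta\sigma^2/(2a^2\eps)$.
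\end{corollary}

\begin{remark}
The factor $\kappa$ comes from the prefix constraint. A code with little redundancy must split the posterior into parts of nearly dyadic probability. The base-two logarithm of the posterior width then rotates by $\log_2|a|$ modulo one, so the width cannot stay at its best value.
\end{remark}

\begin{remark}
Theorem~\ref{thm:lower} and the lower bound in \eqref{eq:general} use only the terms $\omega_t$. They remain true if the rate is measured by the entropy of the messages in place of their length. The square-root law is therefore not an artifact of prefix coding.
\end{remark}

\section{Numerical Example}\label{sec:numerical}

Take $a=3$ and $\sigma=1$. Then $\kappa\gamma\approx0.130$ nats, or $0.188$ bits. The table compares the value of $D$ given by the directed information bound with the leading term given by Theorem~\ref{thm:exact}. The entries are evaluations of the formulas, not simulations.

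\begin{center}
\begin{tabular}{ccc}
\toprule
Rate above $\log_23$ (bits) & $D$ from \eqref{eq:DI} & Leading term of $D$ from \eqref{eq:main}\\
\midrule
$10^{-2}$ & $8.0$ & $3.5\times10^{2}$\\
$10^{-3}$ & $80$ & $3.5\times10^{4}$\\
$10^{-4}$ & $800$ & $3.5\times10^{6}$\\
\bottomrule
\end{tabular}
\end{center}

\section{Proofs}\label{sec:proofs}

Changing the sign of $\xi_t$ at alternate times if necessary, we assume $a>1$. Put $\alpha=\log_2a$ and $s^2=\Var(n_t)=\sigma^2/(a^2-1)$. Then
\begin{equation}\label{eq:gamma}
\sqrt{12}\,\gamma=c_\Phi s(1-1/a).
\end{equation}
Completing the square gives, for every policy,
\begin{equation}\label{eq:square}
\sum_{t=1}^T\E[Qx_{t+1}^2+Ru_t^2]=TS\sigma^2+(b^2S+R)\sum_{t=1}^T\E(u_t-Kx_t)^2+(S-Q)(\E x_1^2-\E x_{T+1}^2).
\end{equation}
Here $(b^2S+R)\E(u_t-Kx_t)^2\ge\Theta\,\E\Var(\xi_t|\F_t)$, with equality for the controller $u_t=K\E[x_t|\F_t]$.

\subsection{Proof of the Converse in Theorem~\ref{thm:exact}}

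We first bound the equivocation over a window of $k$ steps that starts from a uniform state.

\begin{lemma}[Window Bound]\label{lem:window}
Let $\xi_0$ be uniform on an interval of length $\ell$, let $\xi_{j+1}=a\xi_j+v_j$, and let $\theta=\xi_0+n_0$. Let $m_0,\dots,m_{k-1}$ be discrete variables such that $(v_j,v_{j+1},\dots)$ is independent of $(\xi_{[0,j]},m_{[0,j]})$ for each $j$. Define $\lambda_j=a^j\ell\,\PP(m_{[0,j]})$, where the probability is that of the realized sequence. Then, for every $\delta>0$,
\begin{equation}\label{eq:window}
\sqrt{12}\,\gamma\sum_{j=0}^{k-1}\E\min\Big\{\frac1{\lambda_j},\frac1{\delta a^j}\Big\}
\le\Big(1+\frac{Cs}{\delta}\Big)\Big(H(m_{[0,k-1]}|\theta)+\frac{2c_\Phi s}{\ell}\Big)+\frac{c_\Phi s}{\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Take the interval to be $[0,\ell)$. We first pass to a circle, where the prior is exactly flat. Let $\bar\theta=\theta\bmod\ell$, which is uniform, and let $\Omega=H(m_{[0,k-1]}|\bar\theta)$. The density of $\theta$ is $p/\ell$, where $p(y)=\Phi(y/s)-\Phi((y-\ell)/s)$. Hence
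\[
H(\lfloor\theta/\ell\rfloor\mid\bar\theta)=h(\theta)-\log\ell=-\frac1\ell\int p\log p\le\frac1\ell\int h_b(p)\le\frac{2c_\Phi s}\ell .
\]
The last step holds because membership in an interval is a function of two threshold bits. It follows that
\begin{equation}\label{eq:circle}
\Omega\le H(m_{[0,k-1]}|\theta)+2c_\Phi s/\ell .
\end{equation}

For $y\in\mathbb R$, let $\PP_y$ be the law of $m_{[0,k-1]}$ given $\bar\theta=y\bmod\ell$. Let $H(y)$ be its entropy, $\hat m(y)$ its most likely sequence, and $1-e(y)$ the probability of that sequence. Thus $\int_0^\ell H(y)\,dy=\ell\Omega$.

We have $\theta=a^{-j}\xi_j+a^{-j}n_j$. The first term is uniform modulo $\ell$. The second is Gaussian with standard deviation $sa^{-j}$ and is independent of $(\xi_j,m_{[0,j]})$. So for any event $\mathcal B$ determined by $m_{[0,j]}$, the function $y\mapsto\PP_y(\mathcal B)$ is a $[0,1]$-valued function convolved with $\N(0,s^2a^{-2j})$. We use these continuous versions.

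For $\eta>0$, let $\chi_j(y,\eta)$ be the indicator that $\hat m_{[0,j]}(y)\ne\hat m_{[0,j]}(y+\eta)$. Suppose that $i$ is the first index with $\chi_i=1$, and take $\mathcal B=\{m_{[0,i]}=\hat m_{[0,i]}(y+\eta)\}$. Then $\PP_y(\mathcal B)\le e(y)$ and $\PP_{y+\eta}(\mathcal B)\ge1-e(y+\eta)$. Since $H(\cdot)\ge h_b(\PP_\cdot(\mathcal B))$, Lemma~\ref{lem:slope} gives
\[
\int_y^{y+\eta}H\ge sa^{-i}\big[c_\Phi-CH(y)-CH(y+\eta)\big].
\]
Now $a^{-i}\ge(1-1/a)\sum_{j=i}^{k-1}a^{-j}$. By \eqref{eq:gamma}, for all $y$ and $\eta$,
\[
\sqrt{12}\,\gamma\sum_{j=0}^{k-1}a^{-j}\chi_j(y,\eta)\le\int_y^{y+\eta}H+Cs\big[H(y)+H(y+\eta)\big].
\]
Integrating over $y\in[0,\ell)$ and $\eta\in[0,\delta]$,
\begin{equation}\label{eq:integrated}
\sqrt{12}\,\gamma\sum_{j=0}^{k-1}a^{-j}\iint\chi_j\le\frac{\ell\delta^2}{2}\Big(1+\frac{Cs}\delta\Big)\Omega .
\end{equation}

It remains to bound $\iint\chi_j$ from below. For each sequence $m$ of length $j+1$, let $\mathcal A_m=\{y\in[0,\ell):\hat m_{[0,j]}(y)=m\}$. Using $|\mathcal A_m\cap[y,y+\delta]|\le\min\{\delta,|\mathcal A_m\cap[y,\infty)|\}$, we get
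\[
\int_{\mathcal A_m}\int_0^\delta\ind\{y+\eta\notin\mathcal A_m\}\,d\eta\,dy
\ge\int_0^{|\mathcal A_m|}(\delta-z)_+\,dz\ge\frac\delta2\min\{|\mathcal A_m|,\delta\}.
\]
The pairs with $y+\eta\ge\ell$ have measure at most $\delta^2/2$. Every other pair counted here has $\chi_j=1$.

The actual sequence differs from $\hat m(\bar\theta)$ with probability $\E\,e(\bar\theta)\le\Omega$. Therefore $\sum_m\big||\mathcal A_m|-\ell\PP(m)\big|\le2\ell\Omega$. Moreover,
\[
\sum_m\min\{\ell\PP(m),\delta\}=\ell\delta a^j\,\E\min\{1/\lambda_j,1/(\delta a^j)\}.
\]
Combining these facts,
\[
a^{-j}\iint\chi_j\ge\frac{\ell\delta^2}2\Big[\E\min\Big\{\frac1{\lambda_j},\frac1{\delta a^j}\Big\}-a^{-j}\Big(\frac{2\Omega}\delta+\frac1\ell\Big)\Big].
\]
Substitute this into \eqref{eq:integrated}, and use $\sqrt{12}\,\gamma\sum_ja^{-j}\le c_\Phi s$ and \eqref{eq:circle}.
\end{proof}

Now take a policy with cost at most $d$ and rate $\log a+\eps$. We may assume $D\ge1$ and $\eps\le2\gamma/\sqrt D$, since $\kappa<2$. By \eqref{eq:square}, along good horizons,
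\begin{equation}\label{eq:D}
\frac1T\sum_{t=1}^T\E\Var(\xi_t|\F_t)\le D+o(1).
\end{equation}
Fix a window length $k$. For variables $Y_{t,j}$, write $\langle Y\rangle$ for the average of $\E Y_{t,j}$ over $1\le t\le T-k+1$ and $0\le j<k$. Below we omit terms that vanish as $T\to\infty$ along good horizons.

\subsubsection{Making the state uniform}
For each $t$, draw a level uniformly from $(0,f_t(\xi_t))$, using fresh randomness. Let $\mathcal I_t$ be the connected component of the corresponding superlevel set of $f_t$ that contains $\xi_t$, and let $\ell_t=|\mathcal I_t|$. Let $\mathcal G_t$ be generated by $\F_{t-1}$, the level and $\mathcal I_t$. Given $\mathcal G_t$, the state $\xi_t$ is uniform on $\mathcal I_t$.

The conditional mean of $1/\ell_t$ given $\F_{t-1}$ is the integral, over all levels, of the number of components. By the coarea formula this equals $\frac12\int|f_t'|$. So $\E[1/\ell_t]=\Pi_t/2$.

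The level and $\mathcal I_t$ are conditionally independent of the later messages given $(\xi_t,\F_{t-1})$. Hence
\[
I(\mathcal G_t;m_{[t,t+k-1]}|\F_{t-1})\le h(\xi_t|\F_{t-1})-\E\log\ell_t
\le\frac12\log\big(2\pi e\,\E\Var(\xi_t|\F_{t-1})\big)+\log\frac{\Pi_t}2 .
\]
By Jensen's inequality, \eqref{eq:Pi} and \eqref{eq:D}, the average of the right side over $t$ is at most $\log(C\eps\sqrt D)$. Thus
\begin{equation}\label{eq:genie}
\big\langle I(\mathcal G_t;m_{t+j}|\F_{t+j-1})\big\rangle\le C/k .
\end{equation}

\subsubsection{Variance and equivocation}
Define the normalized widths
\[
y_{t,j}=\frac{a^j\ell_t\,\PP(m_{[t,t+j]}|\mathcal G_t)}{\sqrt{12D}} .
\]
The density of $\xi_{t+j}$ given $\mathcal G_t$ is at most $1/(a^j\ell_t)$. By Bayes' rule, its density given also $m_{[t,t+j]}$ is at most $1/(\sqrt{12D}\,y_{t,j})$. So \eqref{eq:D} implies
\begin{equation}\label{eq:y2}
\langle y^2\rangle\le1 .
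\end{equation}

Apply Lemma~\ref{lem:window} conditionally on $\mathcal G_t$, with $\delta=Ms$ for a constant $M\ge1$. Conditioning reduces entropy, so $H(m_{[t,t+k-1]}|\theta,\mathcal G_t)\le\sum_{j<k}\omega_{t+j}$. Average over $t$, and use \eqref{eq:down} and \eqref{eq:Pi}. With $N_D=\sqrt{12D}/(Msa^k)$, this gives
\begin{equation}\label{eq:y1}
\gamma\,\big\langle\min\{1/y,N_D\}\big\rangle\le\Big(1+\frac CM\Big)\Big(1+\frac Ck\Big)\eps\sqrt D .
\end{equation}
For large $D$ we have $N_D\ge3/2$, and then $\min\{1/y,N_D\}+y^2/2\ge3/2$ for all $y>0$. By \eqref{eq:y2}, the average in \eqref{eq:y1} is at least one. Letting $D\to\infty$ and then $k,M\to\infty$ proves the lower bound in \eqref{eq:general}.

\subsubsection{The widths rotate}
Now let $\alpha$ be irrational. Put $z_{t,j}=\log_2y_{t,j}$ and
\[
\iota_{t,j}=\log\big(2^{l(m_{t+j})}\,\PP(m_{t+j}\mid m_{[t,t+j-1]},\mathcal G_t)\big).
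\]
For $j\ge1$,
\begin{equation}\label{eq:rot}
z_{t,j}-z_{t,j-1}=\alpha-l(m_{t+j})+\iota_{t,j}/\log2 .
\end{equation}
We have $\E\iota_{t,j}=\nu_{t+j}+I(\mathcal G_t;m_{t+j}|\F_{t+j-1})$. So \eqref{eq:down} and \eqref{eq:genie} give $\langle\iota\rangle\le\eps+C/k$.

By Kraft's inequality, $\iota$ is the log-likelihood ratio of a conditional law $P$ with respect to a sub-probability $P'=2^{-l}$. Its negative part has conditional mean at most $\sum(P'-P)_+$. Complete $P'$ with a dummy symbol and apply Pinsker's inequality. This gives $\E|\iota|\le\E\iota+\sqrt{2\E\iota}$, and hence
\begin{equation}\label{eq:iota}
\langle|\iota|\rangle\le C\sqrt{\eps+1/k}.
\end{equation}

Let $\psi(z)=2^{-z}+\frac\kappa2\,4^z$ and $\varphi(z)=\min_{i\in\mathbb Z}\psi(z+i)$. The function $\varphi$ is $1$-periodic and Lipschitz. Since $\psi$ is strictly convex and coercive, the minimizing points $z+i$ fill an interval $[z_0,z_0+1]$. Put $w=2^{z_0}\sqrt{3/(2\log2)}$. Then
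\[
\int_0^1\varphi=\frac{2^{-z_0}}{2\log2}+\frac\kappa2\cdot\frac{3\cdot4^{z_0}}{2\log2}=\frac\kappa w+\frac\kappa2w^2\ge\frac{3\kappa}2 .
\]
Fix $\eta>0$, take the block length $k'$ from Lemma~\ref{lem:weyl}, and let $k$ be a multiple of $k'$. Divide each window into blocks of length $k'$. By \eqref{eq:rot} and \eqref{eq:iota},
\[
\langle\varphi(z)\rangle\ge\frac{3\kappa}2-\eta-Ck'\sqrt{\eps+1/k}.
\]
For large $D$ we have $N_D\ge\max\varphi$, and then $\min\{1/y,N_D\}+\frac\kappa2y^2\ge\varphi(\log_2y)$ for all $y>0$. Together with \eqref{eq:y2}, this gives
\[
\big\langle\min\{1/y,N_D\}\big\rangle\ge\kappa-\eta-Ck'\sqrt{\eps+1/k}.
\]
Substitute into \eqref{eq:y1}. Let $D\to\infty$, so that $\eps\to0$. Then let $k,M\to\infty$, and finally $\eta\to0$. We obtain $\liminf\eps\sqrt D\ge\kappa\gamma$. \hfill$\square$

\subsection{Proof of Achievability in Theorem~\ref{thm:exact}}

Use the median policy with a large $\Lambda$. In this subsection $\langle Y\rangle=\limsup_T\frac1T\sum_{t\le T}\E Y_t$, and $o(1)$ refers to $\Lambda\to\infty$.

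Let $f_t^+$ be the density of $\xi_t$ given $\F_t$, and let $\rho_t=\sup f_t^+$. A cut at most doubles the supremum of the density, and a step of the plant divides it by at least $a$. So after a deterministic initial period, which we ignore,
\begin{equation}\label{eq:range}
1\le\Lambda\rho_t\le2 .
\end{equation}

\subsubsection{Rate}
Write the factor by which the step from $t-1$ to $t$ multiplies the supremum as $e^{-\delta_{t,0}}/a$. Write the factor for the $i$th cut at time $t$ as $2e^{-\delta_{t,i}}$. All these exponents $\delta_{t,i}$ are nonnegative, and we let $\delta_t$ be their sum over $i\ge0$. Then
\begin{equation}\label{eq:logrho}
\log\rho_t-\log\rho_{t-1}=l(m_t)\log2-\log a-\delta_t .
\end{equation}
Summing over $t$ and using \eqref{eq:range} and \eqref{eq:crude} gives $\langle\delta\rangle\le C/\Lambda$.

Suppose the $i$th cut changes the supremum from $\rho<1/\Lambda$ to $\rho'$. Then $\rho'\ge2\rho(1-\delta_{t,i})$, so $\rho\le\rho'-\rho+2\delta_{t,i}/\Lambda$. The supremum before the first cut is at least $\rho_{t-1}/a-2\delta_{t,0}/\Lambda$. Hence the suprema just before the cuts at time $t$ add up to at most
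\[
\rho_t-\rho_{t-1}/a+2\delta_t/\Lambda .
\]
By Lemma~\ref{lem:cut} and the chain rule, $\omega_t$ is at most $c_\Phi s$ times the mean of this quantity. Now \eqref{eq:up} and \eqref{eq:gamma} show that the rate is $\log a+\eps$ with
\begin{equation}\label{eq:rate}
\eps\le\sqrt{12}\,\gamma\,\langle\rho\rangle+C/\Lambda^2 .
\end{equation}

\subsubsection{Variance}
We show that $f_t^+$ is usually nearly uniform. Fix $k$, and let $g$ be the density of $\xi_t$ given $\F_{t-k}$. It is smooth and log-concave, with $\sup g\le2a^{-k}/\Lambda$. By Bayes' rule $f_t^+$ is proportional to $g\mathcal L$, where $\mathcal L(x)\le1$ is the probability of $m_{[t-k+1,t]}$ given $\xi_t=x$ and $\F_{t-k}$.

Let $x^*$ be a mode of $f_t^+$. By the concavity of $\log g$,
\[
\log\frac{\rho_t}{f_t^+(\xi_t)}\le|(\log g)'(\xi_t)|\,|x^*-\xi_t|-\log\mathcal L(\xi_t).
\]
The three random quantities on the right satisfy
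\begin{align*}
\E|(\log g)'(\xi_t)|&=2\E\sup g\le4a^{-k}/\Lambda,\\
\E|x^*-\xi_t|&\le C\Lambda,\\
\E[-\log\mathcal L(\xi_t)]&=H(m_{[t-k+1,t]}|\F_{t-k},\xi_t)\le\omega_{t-k+1}+\dots+\omega_t .
\end{align*}
The second bound is Lemma~\ref{lem:lc}. The third holds because $n_t$ is independent of $(\xi_t,\F_t)$.

For $0<\eta\le1$, let $\pi_t=\PP(f_t^+(\xi_t)<e^{-\eta}\rho_t\mid\F_t)$. Markov's inequality and \eqref{eq:crude} give
\[
\langle\pi\rangle\le C(a^{-k/2}+k/\Lambda)/\eta .
\]
Since $k$ is arbitrary, $\langle\pi\rangle=o(1)$ for each fixed $\eta$. Apply Lemma~\ref{lem:lc} and then let $\eta\to0$. This gives
\begin{equation}\label{eq:variance}
\big\langle\Var(\xi_t|\F_t)\big\rangle\le\tfrac1{12}\langle\rho^{-2}\rangle+o(1)\Lambda^2 .
\end{equation}
As shown in the proof of Theorem~\ref{thm:upper}, $\E x_t^2$ is bounded. So by \eqref{eq:square} the cost equals $S\sigma^2+\Theta\langle\Var(\xi_t|\F_t)\rangle$.

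\subsubsection{The constant}
By \eqref{eq:range}, $\langle\rho\rangle\le2/\Lambda$ and $\langle\rho^{-2}\rangle\le\Lambda^2$. With $\Lambda=(1-o(1))\sqrt{12D}$, the bounds \eqref{eq:rate} and \eqref{eq:variance} give the upper bound in \eqref{eq:general}.

Now let $\alpha$ be irrational, and put $z_t=\log_2(\Lambda\rho_t)\in[0,1]$. By \eqref{eq:logrho}, $z_t-z_{t-1}\equiv-\alpha-\delta_t/\log2$ modulo one, and $\langle\delta\rangle\le C/\Lambda$. Lemma~\ref{lem:weyl}, applied to $-\alpha$, gives $\langle\varphi(z)\rangle\le\int_0^1\varphi+o(1)$ for each $1$-periodic Lipschitz $\varphi$. On $[0,1]$, the functions $2^z$ and $4^{-z}$ have such majorants with integrals arbitrarily close to their own. Therefore
\[
\langle\rho\rangle\le\frac{1+o(1)}{\Lambda\log2},\qquad
\langle\rho^{-2}\rangle\le\frac{(3+o(1))\Lambda^2}{8\log2}.
\]
By \eqref{eq:variance}, the cost is at most $d$ for a choice $\Lambda=(1-o(1))\sqrt{32D\log2}$. Then \eqref{eq:rate} gives
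\[
\eps\sqrt D\le\frac{\sqrt{12}\,\gamma}{\sqrt{32}\,(\log2)^{3/2}}+o(1)=\kappa\gamma+o(1).
\]
This completes the proof. \hfill$\square$

\section{Conclusion}

We determined how the rate of digital LQG control approaches the limit in the data-rate theorem. For plants with no eigenvalue on the unit circle, the excess rate has order $d^{-1/2}$, whereas the directed information bound has excess $O(d^{-1})$. For scalar plants with $\log_2|a|$ irrational we found the constant and a policy that attains it. We did not find the constant for rational $\log_2|a|$, where \eqref{eq:general} leaves a factor of two, or for vector plants. When some eigenvalue lies on the unit circle, we proved only the lower bound.

\appendix

This appendix proves the four elementary lemmas used above. For $e\in[0,1]$, put $G(e)=\int_{-\infty}^{\Phi^{-1}(e)}h_b(\Phi(z))\,dz$. Let $Z$ be standard normal.

\begin{lemma}\label{lem:slope}
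(a) Let $q:\mathbb R\to[0,1]$ be measurable, let $s>0$, and let $p(y)=\E\,q(y-sZ)$. For $y<y'$,
\[
\int_y^{y'}h_b(p)\ge s\big[c_\Phi-G(p(y))-G(1-p(y'))\big].
\]
(b) If a discrete law has entropy $H$ and largest atom $1-e$, then $e\le H$, $h_b(e)\le H$ and $G(e)\le CH$, with $C$ an absolute constant.
\end{lemma}

\begin{proof}
(a) The claim is trivial if $p\equiv0$ or $p\equiv1$. Otherwise $0<p<1$ everywhere, and $|p'(y)|=|\E[Zq(y-sZ)]|/s$. For a given mean, this is largest when $q$ is the indicator of a half-line. So $|p'|\le\Phi'(\Phi^{-1}(p))/s$, which means that $z=\Phi^{-1}(p)$ satisfies $|z'|\le1/s$. Hence
\[
\int_y^{y'}h_b(p)\ge s\int_y^{y'}h_b(\Phi(z))z'=s\big[G(p(y'))-G(p(y))\big].
\]
By symmetry, $G(p)=c_\Phi-G(1-p)$.

(b) We have $H\ge-\log(1-e)\ge e$. The indicator of the largest atom has entropy $h_b(e)\le H$. For $e\ge1/2$, use $G\le c_\Phi$ and $H\ge\log2$. On $(0,1/2]$ the ratio $G/h_b$ is continuous. It tends to zero at $0$, by l'H\^opital's rule and $\Phi(z)/\Phi'(z)\to0$ as $z\to-\infty$. So it is bounded.
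\end{proof}

\begin{lemma}\label{lem:cut}
Let $\xi$ have a density bounded by $\rho$ and be independent of $Z$. For every $x_0$,
\[
H\big(\ind\{\xi>x_0\}\mid\xi+sZ\big)\le c_\Phi s\rho .
\]
\end{lemma}

\begin{proof}
Assign probability $\Phi((\xi+sZ-x_0)/s)$ to the event $\xi>x_0$. The conditional entropy is at most the resulting cross-entropy, which is
\[
\E\big[-\log\Phi(|\xi-x_0|/s+Z)\big]\le2s\rho\int_0^\infty\E[-\log\Phi(y+Z)]\,dy
=-2s\rho\int_{-\infty}^\infty\Phi\log\Phi=c_\Phi s\rho .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lc}
Let $\xi$ have a log-concave density $f$ on $\mathbb R$, taken upper semicontinuous, with maximum $\rho$ at $x^*$. Then $\E(\xi-x^*)^4\le C/\rho^4$. Moreover, if $0<\eta\le1$ and $\pi=\PP(f(\xi)<e^{-\eta}\rho)$, then
\[
\Var(\xi)\le\big(e^{3\eta}/12+C\sqrt\pi\big)/\rho^2 .
\]
The constants are absolute.
\end{lemma}

\begin{proof}
The set $\mathcal I_\eta=\{f\ge e^{-\eta}\rho\}$ is an interval that contains $x^*$ and has length at most $e^\eta/\rho$. Taking $\eta=1$ and using the concavity of $\log f$ gives $f(x)\le\rho e^{-\rho|x-x^*|/e}$ for $|x-x^*|>e/\rho$. This proves the moment bound.

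Let $x_0$ be the midpoint of $\mathcal I_\eta$. The contribution of $\mathcal I_\eta$ to $\E(\xi-x_0)^2$ is at most $\rho|\mathcal I_\eta|^3/12$. The contribution of its complement is at most $C\sqrt\pi/\rho^2$, by the Cauchy--Schwarz inequality and the moment bound.
\end{proof}

\begin{lemma}\label{lem:weyl}
Let $\alpha$ be irrational, let $\varphi$ be $1$-periodic with Lipschitz constant $L$, and let $\eta>0$. There is an integer $k'$ such that all real $z_0,\dots,z_{k'-1}$ satisfy
\[
\Big|\frac1{k'}\sum_{j=0}^{k'-1}\varphi(z_j)-\int_0^1\varphi\Big|\le\eta+L\sum_{j=1}^{k'-1}\operatorname{dist}(z_j-z_{j-1}-\alpha,\mathbb Z).
\]
\end{lemma}

\begin{proof}
The averages of $\varphi(z_0+j\alpha)$ over $j<k'$ converge to $\int_0^1\varphi$, uniformly in $z_0$. For trigonometric polynomials this is a geometric sum, and the general case follows by uniform approximation. Modulo one, each $z_j$ differs from $z_0+j\alpha$ by at most the sum on the right.
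\end{proof}

\end{document}
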